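# When does the Powers sum depend on its units?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skeide described the product system of a Powers sum of spatial CP- or CPD-semigroups through auxiliary "spatial extensions", which depend on the chosen units. Over a von Neumann algebra with finite-dimensional centre, we compute this product system from those of the summands and one explicit Fock factor. In particular, it is the same for all undamped units. This independence fails for every von Neumann algebra with infinite-dimensional centre. It also fails for infinite Powers sums of $E_0$-semigroups on $B(H)$, where we obtain a sharp summability condition. The counterexamples use a type $\mathrm{II}_1$ Arveson system whose automorphisms fix every unit up to a phase.

## 1. Known and new results

### Known results

A *unit* for a CP-semigroup $T$ is a strongly continuous semigroup $c$ in the underlying algebra such that all maps $T_t-c_t^*(\cdot)c_t$ are completely positive. Let $(T^i,c^i)$ be such pairs on $\mathscr B^a(M_i)$, where the $M_i$ are full modules over an algebra $\mathcal B$. Their *Powers sum* $\boxplus_i(T^i,c^i)$ acts on $\mathscr B^a(\bigoplus_iM_i)$ by
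$$a_{ii}\mapsto T^i_t(a_{ii}),\qquad a_{ij}\mapsto (c^i_t)^*a_{ij}c^j_t\quad(i\neq j).$$
The same formulas define the Powers sum of CPD-semigroups on $\mathcal B$, that is, of semigroups of completely positive definite kernels. There a unit is a family $(c^s)_{s\in S}$ indexed by the nonempty index set of the kernel. In both settings, $E(T)$ denotes the product system of $\mathcal B$-correspondences of $T$.

The main theorem of Skeide [S10, Theorems 3.4 and 5.6] extends [P04, BLS07]. It says that the *spatial extension* of $E(\boxplus_i(T^i,c^i))$ is the spatial product $\circledcirc$ of the spatial extensions of the $E(T^i)$. Both the extensions and the product involve the units. Whether the extension really depends on the unit is posed as an open problem in [S10, §2].

The best later results I know on the dependence on units concern $\mathcal B=\mathbb C$.

* Bhat, Liebscher, Mukherjee and Skeide [BLMS] proved that the spatial product of two Arveson systems is independent of the reference units, answering a question of Powers. Other proofs are in [L14, BLM].
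* Mukherjee [M15], building on [BM10], proved that amalgamating two Arveson systems over strictly contractive units adds a Fock factor of index one.
* Tsirelson [T08] constructed an Arveson system whose automorphisms are not transitive on normalized units. In his example they still induce a one-parameter group of translations of the units. See also Markiewicz and Powers [MP].

The proofs in [BLMS, L14] take place inside the tensor product of the two systems. Product systems of modules have no such tensor product.

### New results

Semigroups on von Neumann algebras are assumed normal and pointwise $\sigma$-weakly continuous. Call a unit $c$ *damped on* a nonzero central projection $p$ if $e^{\varepsilon tp}c_t$ is still a unit for some $\varepsilon>0$. Call it *undamped* if there is no such $p$. The units in Powers' original problem, which come from intertwining isometries, are undamped. Write $\Gamma(K)$ for the Fock Arveson system with multiplicity space $K$.

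**Theorem 1.** *Let $\mathcal B$ be a von Neumann algebra with centre $Z$.*

*(a) Suppose $\dim Z<\infty$. For CP- or CPD-semigroups $T^1,\dots,T^n$ with arbitrary units $c^1,\dots,c^n$,*
$$E\Big(\boxplus_{i=1}^n(T^i,c^i)\Big)\;\cong\; E(T^1)\circledcirc\cdots\circledcirc E(T^n)\circledcirc\Big(\bigoplus_p p\mathcal B\,\bar\otimes\,\Gamma(\mathbb C^{d(p)})\Big),$$
*where $p$ runs over the minimal central projections and*
$$d(p)=\min\big\{n-1,\ \#\{i: c^i\text{ is damped on }p\}\big\}.$$
*The Fock factor has the vacuum as reference unit. In $E(T^i)$ one may use the reference unit associated with any undamped unit of $T^i$. Such units exist, and all choices give isomorphic products.*

*(b) Suppose $\dim Z=\infty$. There are a Markov semigroup $T^1$ on $\mathcal B$ with an undamped unit $c$, and an $E_0$-semigroup $T^2$ on $\mathcal B\bar\otimes B(H)$ with undamped units $c^\lambda$, $\lambda\in\mathbb C$, such that the product systems of $(T^1,c)\boxplus(T^2,c^\lambda)$ are pairwise non-isomorphic.*

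Thus **Powers' independence question over $\mathcal B$ has a positive answer exactly when the centre of $\mathcal B$ is finite-dimensional.** This includes every factor.

A *reference unit* is a central unital unit $\omega$. Call it *regular* if, for each $t>0$, both $\bigcup_{\varepsilon>0}\omega_\varepsilon E_{t-\varepsilon}$ and $\bigcup_{\varepsilon>0}E_{t-\varepsilon}\omega_\varepsilon$ are dense in $E_t$. Regularity is automatic in Arveson systems [A03, Proposition 8.9.9; L09, Proposition 3.18].

**Theorem 2.** *Let $\mathcal B$ be any unital $C^*$-algebra or von Neumann algebra. Let $(E^i)$ be a finite or countable family of product systems over $\mathcal B$, with reference units $\omega^i,\eta^i$. Suppose each $\omega^i$ is regular and*
$$\langle\omega^i_t,\eta^i_t\rangle=e^{-th_i},\qquad h_i\in\mathcal B,\qquad\sum_i\|h_i\|<\infty.$$
*Then $\circledcirc_i(E^i,\omega^i)\cong\circledcirc_i(E^i,\eta^i)$.*

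In particular, finite spatial products of continuous product systems over any unital $C^*$-algebra are independent of the continuous reference units (Corollary 3.3). The next theorem shows that the summability condition is sharp, already over $\mathbb C$.

**Theorem 3.** *There is an Arveson system $R$ of type $\mathrm{II}_1$, whose normalized units are, up to phases, the coherent units $u^z$, $z\in\mathbb C$, with the following properties.*

*(a) Every automorphism of $R$ acts by scalars on the type I part.*

*(b) For sequences $(z_i),(w_i)$ in $\mathbb C$, one has $\circledcirc_i(R,u^{z_i})\cong\circledcirc_i(R,u^{w_i})$ if and only if $\sum_i|z_i-w_{\sigma(i)}|^2<\infty$ for some permutation $\sigma$.*

Take constant sequences in (b). It follows that the infinite Powers sums of copies of one $E_0$-semigroup have minimal dilations in continuum many cocycle conjugacy classes.

Finally, Section 7 answers the problem from [S10]: the spatial extension depends on the unit, even among undamped units.

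## 2. Conventions

As in [S10], an isomorphism of product systems is a family of bilinear unitaries compatible with multiplication. No continuity in $t$ is required.

In the von Neumann case, modules and tensor products are strongly closed. Convergence and density refer to the seminorms $\|x\|_\varphi=\varphi(\langle x,x\rangle)^{1/2}$, where $\varphi$ is a normal state. In the $C^*$-case, $\|x\|_\varphi$ just means $\|x\|$. In both cases bounded Cauchy nets converge. Bounded bilinear maps satisfy $\|Ax\|_\varphi\le\|A\|\|x\|_\varphi$ and $\|A\odot A'\|\le\|A\|\|A'\|$.

Suppose a product system $G$ is generated by subsystems $E^i$ with central units $v^i$, and
$$\langle x,y\rangle=\langle x,v^i_t\rangle\langle v^j_t,y\rangle\qquad(x\in E^i_t,\ y\in E^j_t,\ i\ne j).\tag{1}$$
Then $G$ is determined up to an isomorphism fixing the $E^i$. Indeed, the inner product of two words is computed from (1) after passing to a common partition. When the $v^i$ are reference units, $G$ is the *spatial product* $\circledcirc_i(E^i,v^i)$, whose existence is [S06, Theorem 5.1 and Remark 5.7]. In it the $v^i$ are identified. The spatial product is associative and commutative.

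The *spatial extension* $\widehat E$ of a GNS system $E$, based on $c$, is generated by the GNS units $\xi^s$ and a reference unit $\Omega$ with $\langle\Omega_t,\xi^s_t\rangle=c^s_t$. We use Skeide's theorem together with the action of his isomorphism on generators:

> $E(\boxplus_i(T^i,c^i))$ is the subsystem of $\circledcirc_i(\widehat E^i,\Omega^i)$ generated by the $E(T^i)$.

This holds for arbitrary families [S10, Remarks 3.6 and 5.9].

Now let $\mathcal B$ be a von Neumann algebra. For a CP-semigroup on $\mathscr B^a(M)$ with GNS system $F$, one has $E(T)=M^*\odot F\odot M$ by definition. This Morita equivalence identifies the centres. It preserves tensor products, bilinear maps, and strong convergence of bounded nets of such maps. Hence it preserves central units (morphisms from the trivial system), their inner products, and regularity. Statements about these may therefore be checked in the GNS system.

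**Lemma 2.1.** *In the von Neumann case, the formula $c^s_t=\langle v_t,\xi^s_t\rangle$ associates with each unit $c$ a unique contractive central unit $v$ of the GNS system. The product system of a Powers sum is generated by the $E(T^i)$ and satisfies (1) with these $v^i$. Moreover, $c$ is damped on $p$ exactly when $v_te^{\varepsilon tp}$ is a contractive unit for some $\varepsilon>0$.*

*Proof.* The projections $\widehat E_t\to E_t$ are bilinear and multiplicative. Let $v$ be the image of $\Omega$. Its inner products with words in the $\xi^s$ are determined by $c$, which gives uniqueness. Skeide's theorem gives (1).

Conversely, if $w$ is a contractive central unit, then $1-w_t\langle w_t,\cdot\rangle$ is positive and bilinear. So $\langle w_t,\xi_t^s\rangle$ is a unit for $T$ whenever it is strongly continuous. Together with uniqueness, this proves the last assertion. ∎

## 3. Changing reference units

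Let $\nu$ be a reference unit of $F$, and put $P_ty=\nu_t\langle\nu_t,y\rangle$. For $I=[r,s]\subset[0,t]$, let $P_I=1_{F_r}\odot P_{s-r}\odot1_{F_{t-s}}$. For a partition $\pi$ of $[0,t]$ into intervals, put
$$\delta_\pi(y)=\sum_{I\in\pi}|I|\,\|(1-P_I)y\|_\varphi .$$

**Lemma 3.1.** *Suppose $\nu$ is regular.*

1. *$\delta_\pi(y)\to0$ as the mesh of $\pi$ tends to $0$.*
2. *For $I\in\pi$, let $A_I$ be a bilinear contraction on $F_{|I|}$ with $A_IP_{|I|}=P_{|I|}$ and $\|1-A_I\|\le C|I|$. Then $\|y-(\bigodot_IA_I)y\|_\varphi\le C\delta_\pi(y)$.*
3. *A reference unit $\nu'$ with $\|1-\langle\nu_t,\nu'_t\rangle\|\to0$ as $t\to0$ is regular. A spatial product over regular reference units has a regular reference unit.*

*Proof.* 1. Fix $s\in(0,t)$. The vectors $y'\nu_{2\varepsilon}y''$, with $y'\in F_{s-\varepsilon}$ and $\varepsilon>0$, are total in $F_t$. So $P_Iy\to y$ when $I$ shrinks to $s$. Now
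$$\delta_\pi(y)=\int_0^t\|(1-P_{I(s)})y\|_\varphi\,ds,$$
where $I(s)\in\pi$ contains $s$. Apply dominated convergence along any sequence of partitions with mesh tending to $0$.

2. Telescope the product and use $1-A_I=(1-A_I)(1-P_{|I|})$.

3. We have $\|\nu_\delta-\nu'_\delta\|\to0$. Thus $\nu_\varepsilon y=\lim_{\delta\to0}\nu'_\delta\nu_{\varepsilon-\delta}y$, and similarly on the right. In a spatial product, approximate the first or last letter of a word. ∎

A Riemann sum like the one in part 1 is also used in [BLMS]. The following construction replaces the tensor product used there.

**Proposition 3.2.** *Let $\omega,\eta$ be reference units of $E$ with $\|1-\langle\omega_t,\eta_t\rangle\|\le Ct$. Let $\nu$ be a regular reference unit of $F$. There is an isomorphism*
$$\Theta:(E,\eta)\circledcirc(F,\nu)\longrightarrow(E,\omega)\circledcirc(F,\nu)$$
*which is the identity on $E$ and satisfies*
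$$\|\langle y',\Theta y\rangle-\langle y',y\rangle\|\le Ct\,\|y'\|\|y\|\qquad(y,y'\in F_t).\tag{2}$$

*Proof.* Work in $G=(E,\omega)\circledcirc(F,\nu)$. The element $k_t=\langle\omega_t,\eta_t\rangle$ is a central contraction. Define bilinear maps $j_t:F_t\to G_t$ and $L_t:F_t\to F_t$ by
$$j_ty=\eta_t\langle\nu_t,y\rangle+(1-P_t)y,\qquad L_ty=\nu_tk_t\langle\nu_t,y\rangle+(1-P_t)y.$$
Since $(1-P_t)F_t\perp E_t$, the map $j_t$ is an isometry.

For a partition $\pi$ of $[0,t]$, put $j_\pi=\bigodot_{I\in\pi}j_{|I|}$ and $L_\pi=\bigodot_{I\in\pi}L_{|I|}$. Then $L_\pi$ is a contraction commuting with $P_t$, and $\|1-L_\pi\|\le Ct$. For $x\in E_t$ and $y,y'\in F_t$,
$$\langle x,j_\pi y\rangle=\langle x,\eta_t\rangle\langle\nu_t,y\rangle,\qquad\langle y',j_\pi y\rangle=\langle y',L_\pi y\rangle.\tag{3}$$
For the trivial partition, these identities follow from (1). They pass to tensor products because all the maps are bilinear.

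*Convergence.* By (3),
$$\langle j_ty',j_\pi y\rangle=\big\langle y',\big(P_t+(1-P_t)L_\pi\big)y\big\rangle.$$
If $\pi'$ refines $\pi$, apply this identity on each interval of $\pi$. We get $\langle j_\pi y,j_{\pi'}y\rangle=\langle y,(\bigodot_{I\in\pi}A_I)y\rangle$, with $A_I$ as in Lemma 3.1(2). Hence
$$\|j_\pi y-j_{\pi'}y\|_\varphi^2\le2C\|y\|\,\delta_\pi(y).$$
Therefore $J_ty=\lim_\pi j_\pi y$ exists. Each $J_t$ is a bilinear isometry. Using partitions containing the point $s$ gives $J_{s+t}=J_s\odot J_t$.

By (3) and Cauchy–Schwarz, $\|L_\pi y-L_{\pi'}y\|_\varphi\le\|j_\pi y-j_{\pi'}y\|_\varphi$. So $L_\pi$ converges pointwise to a bilinear contraction $\bar L_t$. It commutes with $P_t$ and satisfies $\|1-\bar L_t\|\le Ct$. In the limit,
$$\langle x,J_ty\rangle=\langle x,\eta_t\rangle\langle\nu_t,y\rangle,\qquad\langle y',J_ty\rangle=\langle y',\bar L_ty\rangle.\tag{4}$$

*Generation.* Let $G'$ be the subsystem generated by $E$ and $JF$. Define
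$$r_ty=P_ty+J_t(1-P_t)y\in G'_t.$$
By (4), $r_t$ is a bilinear isometry, and $\langle y',r_ty\rangle=\langle y',(P_t+\bar L_t(1-P_t))y\rangle$. Lemma 3.1 gives
$$\Big\|y-\Big(\bigodot_{I\in\pi}r_{|I|}\Big)y\Big\|_\varphi^2\le2C\|y\|\,\delta_\pi(y)\longrightarrow0.$$
Thus $F\subset G'$, and $G'=G$.

The first identity in (4) now identifies $G$ with $(E,\eta)\circledcirc(F,\nu)$, via the identity on $E$ and $J$ on $F$. The second gives (2). ∎

**Proof of Theorem 2.** Since $e^{-th_i}$ is contractive, $\|1-e^{-th_i}\|\le t\|h_i\|$. Put
$$G^m=\circledcirc_{i\le m}(E^i,\eta^i),\qquad H^m=\circledcirc_{i\le m}(E^i,\omega^i).$$
Their reference units $\eta$ and $\omega$ are regular by Lemma 3.1(3).

We construct isomorphisms $\theta_m:G^m\to H^m$, starting with $\theta_1=\mathrm{id}$, such that
$$\|\langle x,\theta_my\rangle-\langle x,\theta_{m-1}y\rangle\|\le t\|h_m\|\,\|x\|\|y\|\qquad(x\in H_t^{m-1},\ y\in G_t^{m-1}).\tag{5}$$
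Suppose $\theta_1,\dots,\theta_{m-1}$ are constructed. Then $\tilde\eta=\theta_{m-1}\eta$ is regular, and (5) gives $\|1-\langle\omega_t,\tilde\eta_t\rangle\|\le t\sum_{i<m}\|h_i\|$. Define $\theta_m$ by two applications of Proposition 3.2:
$$G^m\cong(H^{m-1},\tilde\eta)\circledcirc(E^m,\eta^m)\to(H^{m-1},\tilde\eta)\circledcirc(E^m,\omega^m)\to(H^{m-1},\omega)\circledcirc(E^m,\omega^m).$$
The first arrow satisfies (2) on $H^{m-1}$, with $C=\|h_m\|$. The second is the identity on $H^{m-1}$. This proves (5), and hence the theorem for finite families.

For $y\in G^n_t$ and $m>n$, telescope (5) with $x=\theta_ny$ to obtain
$$\|\theta_my-\theta_ny\|^2\le2t\|y\|^2\sum_{i>n}\|h_i\|.$$
So $\theta=\lim_m\theta_m$ extends to an isometric morphism between the infinite products. If $x\in H^k_t$, the same estimate gives $\theta\theta_n^{-1}x\to x$. The range of $\theta$ is closed, so $\theta$ is onto. ∎

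In a *continuous product system* over a unital $C^*$-algebra [S03], the fibres are embedded isometrically in one Hilbert module. Every vector lies on a continuous section, and products of continuous sections are jointly continuous.

**Corollary 3.3.** *The spatial product of finitely many continuous product systems is independent, up to isomorphism, of the continuous reference units.*

*Proof.* For a continuous section $y$, both $\omega_\varepsilon y_{t-\varepsilon}$ and $y_{t-\varepsilon}\omega_\varepsilon$ tend to $y_t$. So $\omega$ is regular. The semigroup $\langle\omega_t,\eta_t\rangle$ is norm continuous, so Theorem 2 applies. ∎

## 4. Finite-dimensional centre: proof of Theorem 1(a)

**Normalization.** Consider one pair $(T,c)$, with $v$ as in Lemma 2.1. The elements $\langle v_t,v_t\rangle$ form a semigroup of positive contractions in $Z$. For a minimal central projection $p$, we have $v_tp\ne0$ for small $t$, because $pc_t^s\to p$. Hence
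$$\langle v_t,v_t\rangle=e^{-ta}\qquad\text{for some }a\in Z_+.$$
By Lemma 2.1, $c$ is damped on $p$ exactly when $ap\ne0$. The reference unit $\omega_t=v_te^{ta/2}$ corresponds to the undamped unit $\tilde c_t=e^{ta/2}c_t$.

**Regularity.** Fix an index $s$, and write $\xi$, $T$, $\tilde c$ for $\xi^s$, $T^{s,s}$, $\tilde c^s$. The projections associated with $\omega$ satisfy
$$\langle\xi_t,P_{[0,\varepsilon]}\xi_t\rangle=T_{t-\varepsilon}(\tilde c_\varepsilon^*\tilde c_\varepsilon),\qquad\langle\xi_t,P_{[t-\varepsilon,t]}\xi_t\rangle=\tilde c_\varepsilon^*T_{t-\varepsilon}(1)\tilde c_\varepsilon.$$
Here $\tilde c_\varepsilon\to1$ strongly and boundedly. The predual semigroup of $T$ is weakly continuous, hence strongly continuous. Both expressions therefore tend $\sigma$-weakly to $T_t(1)=\langle\xi_t,\xi_t\rangle$. So both projections, applied to $\xi_t$, converge to $\xi_t$. Applying this to the first and last letters of generating words shows that $\omega$ is regular.

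**Independence.** As $t\to0$,
$$\|\xi_t-\omega_t\|_\varphi^2=\varphi\big(T_t(1)+1-\tilde c_t-\tilde c_t^*\big)\to0.$$
If $\omega'$ comes from another unit of $T$, it follows that $\langle\omega_t,\omega'_t\rangle\to1$ $\sigma$-weakly. Since $\dim Z<\infty$, this convergence is in norm. By Theorem 2, the right-hand side in Theorem 1(a) is independent of the choices.

**The formula.** Let $E^i=E(T^i)$, with $v^i,a_i,\omega^i$ as above. For each minimal $p$, write $a_ip=a_i(p)p$ and put
$$x_i(p)=\sqrt{a_i(p)}\,e_i-\sqrt{a_1(p)}\,e_1\in\mathbb C^n.$$
Let $K_p$ be the span of these $n$ vectors. If exactly $k$ of the numbers $a_i(p)$ are nonzero, then $\dim K_p=\min(k,n-1)=d(p)$.

Let $G^0=\bigoplus_pp\mathcal B\bar\otimes\Gamma(K_p)$. Using the coherent units $u^x$ recalled in Section 5.1, define reference units $\gamma^i=\sum_pp\otimes u^{x_i(p)}$. They generate $G^0$ by Lemma 5.1(1), and
$$\langle\gamma_t^i,\gamma_t^j\rangle=e^{-t(a_i+a_j)/2}\qquad(i\ne j).$$

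Define recursively $G^i=(G^{i-1},\gamma^i)\circledcirc(E^i,\omega^i)$. Since $\gamma^i$ is identified with $\omega^i$, the $E^i$ generate $G^n$. For $i<j$, $x\in E^i_t$ and $y\in E^j_t$,
$$\langle x,y\rangle=\langle x,\omega^i_t\rangle\langle\gamma^i_t,\gamma^j_t\rangle\langle\omega^j_t,y\rangle=\langle x,v^i_t\rangle\langle v^j_t,y\rangle.$$
By Lemma 2.1, $G^n$ is the product system of the Powers sum.

Let $\Omega$ be the vacuum of $G^0$. Proposition 3.2 gives an isomorphism $G^i\cong(G^{i-1},\Omega)\circledcirc(E^i,\omega^i)$ which is the identity on $G^{i-1}$, and so fixes $\Omega$. By induction,
$$G^n\cong(G^0,\Omega)\circledcirc(E^1,\omega^1)\circledcirc\cdots\circledcirc(E^n,\omega^n).\qquad∎$$

## 5. A rigid Arveson system

We insert into Fock space finitely many points near which the Fock representation is replaced by an inequivalent infinite tensor product. Such tensor products appear as obstructions to extending automorphisms in Tsirelson's toy models [T08]. Direct integrals over random sets are a central tool of [L09].

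### 5.1 Fock space

Let $K$ be a separable Hilbert space. Write $\Gamma_I$ for the symmetric Fock space over $L^2(I,K)$, and $\Gamma_t=\Gamma_{(0,t)}$. Let $\Omega$ be the vacuum, $W(f)$ the Weyl operators, and $\mathsf e(f)=W(f)\Omega$. Then $W(g)\mathsf e(f)$ equals $\mathsf e(f+g)$ up to a phase, and
$$\langle\mathsf e(f),\mathsf e(g)\rangle=e^{-\|f-g\|^2/2+\mathrm i\operatorname{Im}\langle f,g\rangle},\qquad\langle\mathsf e(f),W(g)\mathsf e(f)\rangle=e^{-\|g\|^2/2+2\mathrm i\operatorname{Im}\langle f,g\rangle}.\tag{6}$$
The coherent units are $u^x_t=\mathsf e(x1_{(0,t)})$, for $x\in K$.

A *rational* unit or isomorphism is one defined only for rational $t>0$. Units are nonzero. Working with rational times avoids measurability assumptions and permits the disintegration in Section 6. The following facts are standard for real times (compare [A03]).

**Lemma 5.1.**

1. *If $0\in X\subset K$ and $X$ is total in $K$, then the $u^x$, $x\in X$, generate $\Gamma(K)$. For rational $t$, rational partitions suffice.*
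2. *Every rational unit of $\Gamma(K)$ has the form $\chi(t)u^x_t$, with scalars $\chi(t)$.*
3. *Every rational isomorphism $\Gamma(K)\to\Gamma(K')$ has the form $\chi(t)W(a1_{(0,t)})\Gamma(U)$. Here $a\in K'$, and $\Gamma(U)$ is the second quantization of the pointwise action of a unitary $U:K\to K'$.*

*Proof.* 1. Let $\exp(f)$ denote the unnormalized exponential vector. For $x\in X$, the vectors $\sum_{I\in\pi}(\exp(x1_I)-\Omega)$ converge to the one-particle vector $x1_{(0,t)}$ as the mesh tends to $0$. So the generated subsystem contains $y1_{(0,t)}$ for every $y\in K$. Products of such vectors and vacua are total.

2. The projections onto the vacuum on $(0,\varepsilon)$ increase to $1$. Hence $\langle\Omega,u_t\rangle\ne0$ for small rational $t$, and so for all. Normalize this inner product to be $1$. The one-particle components then define a locally square-integrable function invariant under rational shifts, hence a constant $x$. Factorization determines the $n$-particle component on products of disjoint rational intervals, hence almost everywhere. So $u_t=\exp(x1_{(0,t)})$.

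3. By part 2, after composing with a Weyl automorphism and scalars, we may assume that the vacuum is fixed. Then $\exp(x1_{(0,t)})$ is mapped to $\exp(U(x)1_{(0,t)})$ for a bijection $U$. We have $e^{t\langle x,y\rangle}=e^{t\langle U(x),U(y)\rangle}$ for all rational $t>0$, so $U$ is unitary. Now use part 1. ∎

### 5.2 The construction

Let $I_k=(2^{-k-1},2^{-k})$. A *germ* is a sequence $\psi=(\psi_k)$ of unit vectors $\psi_k\in\Gamma_{I_k}$ such that $|\langle\Omega,\psi_k\rangle|$ does not tend to $1$. For $r>0$, put
$$D^\psi_r=\Big(\bigotimes_{k\ge N}(\Gamma_{I_k},\psi_k)\Big)\otimes\Gamma_{(2^{-N},r)},\qquad2^{-N}<r.$$
This is canonically independent of $N$. For a nonempty countable family $\Psi$ of germs, let $D_r=\bigoplus_{\psi\in\Psi}D^\psi_r$. Fock factorization gives associative identifications $D_r\otimes\Gamma_{r'}=D_{r+r'}$.

Define $R=R(K,\Psi)$ by
$$R_t=\Gamma_t\oplus\bigoplus_{n\ge1}\int^\oplus_{0<s_1<\dots<s_n<t}\Gamma_{s_1}\otimes D_{s_2-s_1}\otimes\cdots\otimes D_{t-s_n}\;ds_1\cdots ds_n.$$
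We call the points $s_l$ *defects*. Multiplication concatenates configurations and absorbs the initial Fock factor of the second vector into the last factor of the first. Up to a null set, a configuration in $(0,s+t)$ is a pair of configurations in $(0,s)$ and $(s,s+t)$. So multiplication is unitary and associative.

For the Borel structure, embed $\Gamma_r\subset\Gamma_\infty$ and $D_r\subset D_\infty$ by tensoring with vacua. The projections onto these subspaces and the factorization maps are strongly continuous in the positive length parameters, as one checks using coherent vectors in the Fock factors. Thus the $R_t$ form a Borel field of separable Hilbert spaces with Borel multiplication. So $R$ is an Arveson system properly containing $\Gamma(K)$.

We use two observations. First, separating the last defect gives
$$R_1=\Gamma_1\oplus\int_{(0,1)}^\oplus R_s\otimes D_{1-s}\,ds.\tag{7}$$
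Extend $A\in B(\Gamma_{1-r})$ by zero to $R_{1-r}$. On the integral in (7), $1_{R_r}\otimes A$ is decomposable. It vanishes for $s>r$. For $s<r$ it acts as $A$ on the last factor of $R_s\otimes D_{r-s}\otimes\Gamma_{1-r}$. In particular, if $Q_t$ projects onto $\Gamma_t$, then $1\otimes Q_{1-r}$ acts on the integral as multiplication by $1_{(0,r)}(s)$.

Second, let $\mathcal H$ be a Hilbert space, $y\in\mathcal H\otimes D^\psi_r$, and let $A_k\in B(\Gamma_{I_k})$ be contractions. Then
$$\langle y,A_ky\rangle-\|y\|^2\langle\psi_k,A_k\psi_k\rangle\longrightarrow0.\tag{8}$$
Indeed, the difference is eventually zero on the dense set of vectors whose tail factors are the $\psi_k$.

**Proposition 5.2.** *Every rational unit of $R(K,\Psi)$ lies in $\Gamma(K)$. A rational isomorphism $\theta:R(K,\Psi)\to R(K',\Psi')$ therefore restricts to one as in Lemma 5.1(3), with parameters $a,U$. For every $\psi\in\Psi$ there is $\psi'\in\Psi'$ such that*
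$$\big|\langle\psi'_k,\,W(a1_{I_k})\Gamma(U)\psi_k\rangle\big|\longrightarrow1.$$

*Proof.* Let $u$ be a rational unit. By (7), $1\otimes Q_\varepsilon\to1$ strongly on $R_1$. So $Qu$ is nonzero, and it is a multiple of some $u^x$. For rational $r\in(0,1)$,
$$(1\otimes Q_{1-r})u_1=u_r\otimes Q_{1-r}u_{1-r}\in R_r\otimes u^x_{1-r}.$$
Hence, for almost every $s$, the component $u_1(s)$ in (7) is fixed by the projection onto $\mathsf e(x1_{I_k})\in\Gamma_{I_k}$ for all large $k$. If its $\psi$-component were nonzero, (8) would give $|\langle\mathsf e(x1_{I_k}),\psi_k\rangle|\to1$. This contradicts the definition of a germ, since $\|\mathsf e(x1_{I_k})-\Omega\|\to0$. Thus $u_1\in\Gamma_1$. The ratio $\|Q_tu_t\|/\|u_t\|$ is multiplicative, so $u_t\in\Gamma_t$ for all rational $t$.

By Lemma 5.1(1), $\theta$ maps $\Gamma(K)$ onto $\Gamma(K')$. It intertwines the projections $1\otimes Q_{1-r}$ for rational $r$, and these generate the diagonal algebra of the integral in (7). So on that integral $\theta_1$ decomposes into unitaries
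$$\theta(s):R_s\otimes D_{1-s}\to R'_s\otimes D'_{1-s}.$$
For rational $r$ and $A\in B(\Gamma_{1-r})$, the operator $\theta_1$ intertwines $1\otimes A$ with $1\otimes\theta_{1-r}A\theta_{1-r}^*$. Using countable strongly dense subsets of the unit balls, choose one $s$ such that $\theta(s)$ does so for all rational $r\in(s,1)$ and all $A$.

Put $Y_k=W(a1_{I_k})\Gamma(U)$. The operators in Lemma 5.1(3) factor over all subintervals and are translation covariant. Thus, for large $k$, $\theta(s)$ intertwines $A\in B(\Gamma_{I_k})$ with $Y_kAY_k^*$.

Take $0\neq y\in R_s\otimes D^\psi_{1-s}$, and let $A_k$ project onto $\psi_k$. By (8), $A_ky\to y$. Hence $Y_kA_kY_k^*\theta(s)y\to\theta(s)y$. Apply (8) to any nonzero $\psi'$-component of $\theta(s)y$. This gives $|\langle\psi'_k,Y_k\psi_k\rangle|^2\to1$. ∎

### 5.3 Proof of Theorem 3

Let $\mu_k=\exp(\mathrm ik)$. Every tail of this sequence is dense in the unit circle. For a unit vector $e\in K$ and $x\in K$, put
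$$f^e_k=\mu_k|I_k|^{-1}1_{I_k}\,e,\qquad\psi^{e,x}_k=N_k\,W(x1_{I_k})\big(\Omega+\mathsf e(f^e_k)\big),$$
where $N_k>0$ normalizes the vector. Since $\|f^e_k\|\to\infty$ and $\|x1_{I_k}\|\to0$, both $N_k$ and $|\langle\Omega,\psi^{e,x}_k\rangle|$ tend to $2^{-1/2}$. So $\psi^{e,x}$ is a germ. Up to a phase,
$$W(a1_{I_k})\Gamma(U)\psi^{e,x}_k=\psi_k^{Ue,\,Ux+a}.\tag{9}$$

We claim that
$$|\langle\psi_k^{e',x'},\psi_k^{e,x}\rangle|\to1\quad\Longrightarrow\quad e=e'\ \text{ and }\ \langle e,x-x'\rangle=0.\tag{10}$$
Put $b=x-x'$. The modulus in (10) equals
$$N_k^2\,\big|\langle\Omega+\mathsf e(f_k^{e'}),\,W(b1_{I_k})(\Omega+\mathsf e(f_k^e))\rangle\big|.$$
Expand using (6). The vacuum term tends to $1$ and the two mixed terms tend to $0$. If $e\ne e'$, the last term also tends to $0$, so the limit is $1/2$. If $e=e'$, the expression is
$$\big|\cos\operatorname{Im}(\bar\mu_k\langle e,b\rangle)\big|+o(1).$$
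By density, this tends to $1$ only if $\langle e,b\rangle=0$. This proves (10).

From now on, let $R=R(\mathbb C,\{\psi^{1,0}\})$. By Proposition 5.2 its type I part is $\Gamma(\mathbb C)$, so it has type $\mathrm{II}_1$.

**Part (a).** For an automorphism, Proposition 5.2 with (9) and (10) gives $U=1$ and $a=0$. This proves (a), and it proves it for rational automorphisms as well.

**Part (b).** Let $(e_i)$ be the standard basis of $\ell^2$. We first show that
$$\circledcirc_i(R,u^{z_i})\;\cong\;R^{\mathbf z}:=R\big(\ell^2,\{\psi^{e_i,-z_ie_i}\}_i\big).\tag{11}$$
Applying $W(-z_i1_I)$ to every tensor factor identifies $(R,u^{z_i})$ with $(R^i,\Omega)$, where $R^i=R(\mathbb Ce_i,\{\psi^{e_i,-z_ie_i}\})$. The $R^i$ are naturally subsystems of $R^{\mathbf z}$. The spaces $R^i_t\ominus\mathbb C\Omega$ are mutually orthogonal, which is condition (1).

It remains to prove that the $R^i$ generate. By Lemma 5.1(1), the subsystem they generate contains $\Gamma(\ell^2)$. Let $\Lambda_t$ project onto the closed span of $\Gamma(\ell^2)_t$ and all $R^i_t$. It suffices to show that $\Lambda_{t/N}^{\otimes N}\to1$ strongly.

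These projections act separately on each configuration of defects $s_1,\dots,s_n$ with germ labels $i_1,\dots,i_n$. Fix a configuration with all $s_l/t$ irrational. For large $N$, each grid cell contains at most one defect. The projection is then the product over $l$ of the vacuum projections for the directions $e_{i_l}^\perp$ on the cell containing $s_l$. In those directions the germ at $s_l$ is the vacuum. So for small $\varepsilon$ the fibre has the Fock space over $L^2((s_l-\varepsilon,s_l+\varepsilon),e_{i_l}^\perp)$ as a tensor factor. Each of these finitely many projections therefore tends strongly to $1$. Dominated convergence proves (11).

Suppose $R^{\mathbf z}\cong R^{\mathbf w}$. Proposition 5.2, (9) and (10) give a unitary $U$, a vector $a\in\ell^2$, and a map $\sigma$ with
$$Ue_i=e_{\sigma(i)},\qquad a_{\sigma(i)}=z_i-w_{\sigma(i)}.$$
Since $U$ is unitary, $\sigma$ is a permutation. Hence $\sum_i|z_i-w_{\sigma(i)}|^2=\|a\|^2<\infty$.

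Conversely, after permuting the factors, assume $\sum_i|z_i-w_i|^2<\infty$. Multiply $u^{w_i}_t$ by $\exp(-\mathrm it\operatorname{Im}\bar z_iw_i)$. This change is induced by a scalar automorphism of $R$, so it does not alter the product. Theorem 2 now applies with $h_i=|z_i-w_i|^2/2$. ∎

By Arveson's existence theorem [A03], $R$ is the product system of an $E_0$-semigroup $\alpha$ on some $B(H)$. Thus $H\otimes R_t=H$ associatively, and $\alpha_t(b)=b\otimes1$. The units $u^z$ give strongly continuous semigroups of intertwining isometries $V^z_tx=x\otimes u^z_t$. By Lemma 2.1, the Powers sum $\boxplus_i(\alpha,(V^{z_i})^*)$ has product system (11). This justifies the consequence stated after Theorem 3.

## 6. Infinite-dimensional centre: proof of Theorem 1(b)

The idea is that an explosive Markov chain visits infinitely many central summands in finite time. A product of two factors can then behave like an infinite product.

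Choose nonzero orthogonal central projections $p_n$, indexed by $n\in\{0,1,2,\dots\}\cup\{\infty\}$, with sum $1$. Choose normal states $\varphi_n$ with $\varphi_n(p_n)=1$.

**The first summand.** Let $X$ be the pure birth chain that jumps from $n$ to $n+1$ at rate $q_n=2^n$. At its explosion time it enters the absorbing state $\infty$. Put $q_\infty=0$, and let $\rho_t(n,m)$ be the transition probabilities. The independent exponential holding times $\tau_n$ have summable means, so $\rho_1(0,\infty)>0$. Define
$$T^1_t(b)=\sum_np_n\Big(e^{-q_nt}b+\sum_{m>n}\rho_t(n,m)\varphi_m(b)\Big).$$
These maps are normal, unital, completely positive, and pointwise $\sigma$-weakly continuous in $t$. They satisfy $\varphi_nT^1_t=\sum_m\rho_t(n,m)\varphi_m$. The Chapman–Kolmogorov equations then give the semigroup law.

Let $(E,\xi)$ be the GNS system, and write $|x|^2=\langle x,x\rangle$. Then
$$|p_m\xi_tp_n|^2=\rho_t(n,m)p_n,\qquad\langle p_n\xi_tp_n,\,b\,p_n\xi_tp_n\rangle=e^{-q_nt}bp_n.\tag{12}$$
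In particular $p_m\xi_tp_n=0$ for $m<n$. It follows that
$$\omega_t=\sum_ne^{q_nt/2}p_n\xi_tp_n$$
is a unit with $\langle\omega_t,b\omega_t\rangle=b$, hence a reference unit. Inserting $1=\sum_np_n$ between the letters of a word also gives $p_nE_tp_n=\omega_t\mathcal Bp_n$. The corresponding unit of $T^1$ is $c_t=\langle\omega_t,\xi_t\rangle=\sum_ne^{-q_nt/2}p_n$. It is undamped by Lemma 2.1.

**The second summand.** Let $T^2=\mathrm{id}\otimes\alpha$ on $\mathcal B\bar\otimes B(H)=\mathscr B^a(\mathcal B\bar\otimes H)$. Its product system is $F=\mathcal B\bar\otimes R$. For $\lambda\in\mathbb C$, put $z_n=2^{n/2}\lambda$ for finite $n$, and $z_\infty=0$. Then
$$c^\lambda_t=\sum_np_n\otimes(V^{z_n}_t)^*$$
is an undamped unit, corresponding to the reference unit $\eta^\lambda_t=\sum_np_n\otimes u^{z_n}_t$.

By Lemma 2.1, the Powers sum has product system
$$G^\lambda=(E,\omega)\circledcirc(F,\eta^\lambda).$$
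Suppose that $\theta:G^\lambda\to G^\mu$ is an isomorphism with $\lambda\ne\mu$. We derive a contradiction in three steps.

**Step 1: $\theta$ preserves $F$ and fixes its coherent units up to phases.** Inserting central projections into words shows that $p_nG_t^\lambda p_n=p_nF_t$. So the projection onto $F_t$ is
$$\Delta_tx=\sum_np_nxp_n.$$
The same holds in $G^\mu$. Since $\theta$ is bilinear, it restricts to an automorphism of $F$.

The bilinear operators on $F_t$ form the algebra $Z\bar\otimes B(R_t)$. Write $Z$ as a product of $L^\infty$-algebras of finite measures. On each factor, the $\theta_t$ with $t$ rational are measurable unitary-valued functions satisfying countably many multiplicativity relations. Almost everywhere they form a rational automorphism of $R$. By the rational form of Theorem 3(a),
$$\theta_t\eta^\lambda_t=\eta^\lambda_t\chi_t\qquad(t\in\mathbb Q_{>0})$$
for unitaries $\chi_t\in Z$.

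**Step 2: a nonzero fixed vector.** On both $G^\lambda_t$ and $G^\mu_t$, define the bilinear projection
$$\Pi_t=1-\Delta_t+\eta^\lambda_t\langle\eta^\lambda_t,\cdot\rangle.$$
By Step 1, $\theta$ intertwines these projections at rational times. In $G^\lambda$ we have $\Delta_tE_t=\omega_t\mathcal B=\eta^\lambda_t\mathcal B$, so there $\Pi_t$ fixes $E_t$ pointwise. Consequently
$$y=\theta_1(p_\infty\xi_1p_0)\in p_\infty G^\mu_1p_0$$
is fixed by $\Pi^{(N)}=\Pi_{1/N}^{\odot N}$ for every $N$. By (12), $y\neq0$.

**Step 3: there is no such vector in $G^\mu$.** In $G^\mu$, the unit $\omega$ is identified with $\eta^\mu$. Put $\kappa=|\lambda-\mu|^2>0$. The projection $\Pi_t$ fixes $p_m\xi_tp_n$ for $m\ne n$ and for $m=n=\infty$. For finite $n$, (6) gives
$$|\Pi_t(p_n\xi_tp_n)|^2=e^{-\kappa2^nt}\rho_t(n,n)p_n.\tag{13}$$

Insert central projections between the letters of a word in $p_\infty G_1^\mu p_0$. Letters from $F$ commute with all $p_n$. So each nonzero term contains a letter $p_\infty\xi_sp_m$ with $m$ finite. The closed span of the vectors
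$$x=x'\,(p_\infty\xi_sp_m)\,x'',\qquad x'\in G^\mu_r,\quad x''\in G^\mu_{1-r-s},\quad m<\infty,$$
therefore contains $y$.

Fix such an $x$. Let $\Pi'_N$ be the projection on the middle factor $G^\mu_s$ obtained by keeping only the factors of $\Pi^{(N)}$ whose cells lie in $[r,r+s]$. Since $\Pi^{(N)}\le1\odot\Pi'_N\odot1$,
$$\|\Pi^{(N)}x\|\le\|x'\|\,\|\Pi'_N(p_\infty\xi_sp_m)\|\,\|x''\|.$$

Factor $\xi_s$ at the grid points and insert central projections there. The terms are indexed by trajectories of $X$ at those points, with time running from right to left. They are mutually orthogonal, also after applying $\Pi'_N$. By (12), (13) and the Markov property,
$$\|\Pi'_N(p_\infty\xi_sp_m)\|^2=\mathbb E_m\Big[1_{\{X_s=\infty\}}\exp\Big(-\kappa\sum_{m\le n<\infty}2^n\ell_n^{(N)}\Big)\Big].$$
Here $\ell^{(N)}_n$ is the total length of the retained cells during which $X$ stays in state $n$.

On $\{X_s=\infty\}$ we have $\ell_n^{(N)}\to\tau_n$ for every finite $n\ge m$. Keep only $L$ terms in the exponent and use dominated convergence. The limit superior as $N\to\infty$ is then at most
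$$\prod_{n=m}^{m+L-1}\mathbb E\,e^{-\kappa2^n\tau_n}=(1+\kappa)^{-L}.$$
Since $L$ is arbitrary, $\|\Pi^{(N)}x\|\to0$.

Hence $\langle x,y\rangle=\lim_N\langle\Pi^{(N)}x,y\rangle=0$ for every such $x$. So $y=0$, contradicting Step 2. ∎

## 7. The spatial extension depends on the unit

The spatial extension of $(T,c)$ is the GNS system of $(T,c)\boxplus(\mathrm{id},1)$. Damping can change it for an elementary reason: over $\mathbb C$, with $T=\mathrm{id}$, the units $1$ and $e^{-t}$ give indices $0$ and $1$. By Theorem 1(a), damping is the only source of dependence over a von Neumann algebra with finite-dimensional centre. For $C^*$-algebras it is not.

**Proposition 7.1.** *There is a uniformly continuous Markov semigroup on a unital $C^*$-algebra with trivial centre, with two undamped units whose spatial extensions are not isomorphic.*

*Proof.* Let $\mathcal B=\mathcal K(\ell^2)+\mathbb C1$. Let $\chi$ be its character and $q$ a rank-one projection. In $\mathcal B\otimes\Gamma(\mathbb C)$, consider the unital unit
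$$\xi_t=(1-q)\otimes u^0_t+q\otimes u^1_t,$$
and put $T_t=\langle\xi_t,\cdot\,\xi_t\rangle$. For $r=0,1$, the semigroups $c^r_t=\langle1\otimes u^r_t,\xi_t\rangle$ are units for $T$. Explicitly,
$$c^0_t=(1-q)+e^{-t/2}q,\qquad c^1_t=e^{-t/2}(1-q)+q.$$
Both have norm one. Units of Markov semigroups are contractive, so both are undamped.

The spatial extension $\widehat E^r$ is the subsystem generated by $\xi$ and $1\otimes u^r$. The Hilbert space $\widehat E^r_t\odot_\chi\mathbb C$ is the closure of $(\chi\otimes\mathrm{id})\widehat E^r_t$, and $(\chi\otimes\mathrm{id})\xi=u^0$. For $r=0$ this space is $\mathbb Cu^0_t$. For $r=1$ it contains the independent vectors $u^0_t$ and $u^1_t$. So $\widehat E^0_t\not\cong\widehat E^1_t$ for every $t>0$. ∎
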